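\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bx}{\mathbf{Box}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\title[Growth constants of higher Bruhat orders]{Growth Constants of the Higher Bruhat Orders\\ in Every Dimension}
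\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elements of the higher Bruhat order $B(n,d)$ of Manin and Schechtman are the tilings by parallelepipeds of a $d$-dimensional cyclic zonotope with $n$ generators. Their number is known to be $\exp(\Theta(n^d))$, with different constants in the upper and lower bounds. We prove that $n^{-d}\log|B(n,d)|$ converges for every fixed $d\ge2$. We also prove a variational principle for tilings of large cyclic zonotopes in every dimension and codimension. The proof adapts the dilation argument of Basu, Ganguly and Sly from first passage percolation. The main obstacle arises for $d\ge3$, where we have no criterion for two pieces of a tiling to be joinable. We treat tilings as positive chains, and use total positivity to coarsen both pieces along a shell until they coincide there.
\end{abstract}
\maketitle
\tableofcontents

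\section{Introduction and main result}

The higher Bruhat orders $B(n,d)$ were introduced by Manin and Schechtman \cite{MS} as higher dimensional versions of the weak order on the symmetric group. The elements of $B(n,1)$ are the permutations of $n$ letters, and those of $B(n,d+1)$ are the maximal chains of $B(n,d)$ up to commutation. The same objects have since appeared under several names. Kapranov and Voevodsky \cite{KV} described them as tilings of cyclic zonotopes, and Ziegler \cite{Zie} in terms of oriented matroids and pseudohyperplane arrangements. They are the signotopes of Felsner and Weil \cite{FW} and the monotone colourings of ordered Ramsey theory \cite{Bal}. See \cite{DKK} for a survey.

They are also models of random surfaces, since a tiling of a $d$-dimensional zonotope with $K$ edge directions lifts to a $d$-dimensional surface in the lattice $\Z^K$. For $K=d+1$ this surface has a scalar height function, and its entropy is governed by a variational principle \cite{CKP,She,Lam}. In higher codimension the height function is vector valued, and one loses the ability to join two surfaces by taking their maximum. For $B(n,d)$ the codimension is $n-d$, which grows with the system.

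This paper concerns the size of $B(n,d)$ for fixed $d$. Its logarithm is known to be of order $n^d$. We show that it is asymptotic to a constant times $n^d$. To our knowledge this was not known for any $d\ge3$, and these are the dimensions for which the argument is designed. The proof reads the same for $d=2$, so we include that case.

\subsection{Model definitions and statement of results}\label{s:model}

Fix $d\ge2$. Call a family of $(d+1)$-subsets of $\{1,\dots,n\}$ \emph{consistent} if, for each $(d+2)$-set $S$, its members inside $S$ form an initial or a final segment of the lexicographic list of the $(d+1)$-subsets of $S$. Following \cite{Zie}, we take $B(n,d)$ to be the set of consistent families.

\begin{maintheorem}\label{t:main}
For every $d\ge2$ there is $\kappa_d\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\frac{\log|B(n,d)|}{n^d}=\kappa_d .
\]
\end{maintheorem}

We shall work with tilings. For $K\ge d$, let $\pi:\R^K\to\R^d$ be the linear map sending $e_i$ to $v_i=(1,i,\dots,i^{d-1})$. For $a\in[0,\infty)^K$ put
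\[
\Bx(a)=\prod_{i=1}^K[0,a_i],\qquad Z(a)=\pi(\Bx(a)).
\]
The polytope $Z(a)$ is a \emph{cyclic zonotope}. A \emph{cell} of $\R^K$ is a product of $K$ factors, each an integer point or an interval $[k,k+1]$ with $k\in\Z$.

\begin{definition}
Let $a\in\Z_{\ge0}^K$ have at least $d$ positive entries. A \emph{tiling} of $\Bx(a)$ is a set $c$ of $d$-dimensional cells in $\Bx(a)$, called \emph{tiles}, whose union $\Sigma(c)$ is mapped bijectively onto $Z(a)$ by $\pi$. The inverse map $F_c:Z(a)\to\Sigma(c)$ is the \emph{height function}. The set of these tilings is $\cT(a)$. Tilings of a general \emph{lattice box} $z+\Bx(a)$, $z\in\Z^K$, are defined by translation.
\end{definition}

It is a standard fact \cite{KV,Zie,Tho} that $B(n,d)$ is in bijection with $\cT(1,\dots,1)$ for $K=n$. Our second theorem concerns the regime in which $K$ is fixed and the sides grow.

Call a subset of $\R^K$ \emph{separated} if the difference of any two of its points has at most $d-1$ sign changes, zeros being ignored. For $\alpha\in(0,\infty)^K$, a \emph{profile} is a map $f:Z(\alpha)\to\Bx(\alpha)$ with separated image and $\pi\circ f=\mathrm{id}$. A \emph{slope} is a linear map $E:\R^d\to\R^K$ with separated image and $\pi E=I$. By Lemma \ref{l:lip} below, profiles are uniformly Lipschitz and the set $\cG$ of slopes is compact. The derivative of a profile is a slope wherever it exists.

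For $U\subset\R^d$, let $c|_U$ consist of the tiles of $c$ whose centres project into $U$. Put $Q_L=[0,L)^d$.

\begin{definition}\label{d:stable}
A tiling $c$ of a lattice box in $\R^K$ is \emph{$(E,\eta,L)$-stable} if $F_c$ is defined on $Q_L$ and $|F_c(\xi)-E\xi|\le\eta L$ there. Let $N(E,\eta,L)$ be the number of different sets $c|_{Q_L}$ with $c$ stable; we call these sets \emph{patches}. Define
\[
\sigma(E)=\lim_{\eta\downarrow0}\limsup_{L\to\infty}\frac{\log^+N(E,\eta,L)}{L^d},
\qquad
\Ent(f)=\int_{Z(\alpha)}\sigma(Df(\xi))\,d\xi .
\]
\end{definition}

The function $\sigma$ is upper semicontinuous by its definition, and bounded by Lemma \ref{l:crude}. Fix integer vectors $a_n$ with $a_n/n\to\alpha$. Let $\cT_n(f,\e)$ be the set of $c\in\cT(a_n)$ such that $n^{-1}\Sigma(c)$ is at Hausdorff distance less than $\e$ from the image of $f$.

\begin{maintheorem}\label{t:var}
Let $K\ge d\ge2$ and $\alpha\in(0,\infty)^K$. For every profile $f$,
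\begin{equation}\label{e:local}
\lim_{\e\downarrow0}\liminf_{n\to\infty}\frac{\log|\cT_n(f,\e)|}{n^d}
=\lim_{\e\downarrow0}\limsup_{n\to\infty}\frac{\log|\cT_n(f,\e)|}{n^d}=\Ent(f).
\end{equation}
Moreover, $n^{-d}\log|\cT(a_n)|$ converges to $s_d(\alpha):=\max_f\Ent(f)$.
\end{maintheorem}

Thus the shape of a uniformly random tiling satisfies a large deviation principle at speed $n^d$. The two theorems are linked by the estimate
\begin{equation}\label{e:link}
0\le\kappa_d-s_d\Big(\frac1K,\dots,\frac1K\Big)\le C_d\frac{\log K}{K},
\end{equation}
which we prove along with Theorem \ref{t:main}.

We do not compute $\kappa_d$ or $\sigma$, and we do not prove that the maximizing profile is unique. The argument also depends on the zonotope being cyclic. It does not apply to the number of all uniform oriented matroids of a given rank, whose first order asymptotics remain unknown (see the discussion in \cite{ACGG}).

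\subsection{Background and related works}

The case $d=2$ has received the most attention. There $|B(n,2)|$ is the number of simple arrangements of $n$ pseudolines, and the bounds of Knuth \cite{Knu} have been improved many times. We refer to \cite{CDFS,Dal}, both of which record the existence of the limit as an open question. In the physics literature, Destainville, Widom, Mosseri and Bailly \cite{DWMB} argued for a limiting entropy of planar tilings with many edge directions, taking a variational principle as their starting point. The route from Theorem \ref{t:var} to Theorem \ref{t:main} is in the same spirit.

For general $d$, bounds were given by Ziegler \cite{Zie}, Balko \cite{Bal}, and Bergold, Felsner and Scheucher \cite{BFS}, and the constants were improved by Chau \cite{Chau}. These are the results closest to Theorem \ref{t:main}. They show that
\begin{equation}\label{e:known}
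0<\liminf_{n\to\infty}\frac{\log|B(n,d)|}{n^d}\le\limsup_{n\to\infty}\frac{\log|B(n,d)|}{n^d}<\infty .
\end{equation}

Theorem \ref{t:var} is modelled on the variational principle of Cohn, Kenyon and Propp \cite{CKP}. That principle and its versions for scalar height functions in higher dimensions \cite{She,Lam} rest on an extension theorem of Kirszbraun type. For pseudolines one has Levi's extension lemma, but its analogue fails for pseudoplanes \cite{GoP}. Ziegler's discovery that $B(8,3)$ is not ordered by inclusion \cite{Zie} is a related warning: one surface can lie weakly above another although the space between them cannot be filled with tiles. We know of no extension theorem that would serve in our setting.

The plan of the proof comes from Basu, Ganguly and Sly \cite{BGS}. They started from bounds like \eqref{e:known} for the upper tail of first passage percolation and proved that the limit exists. Their idea is that a macroscopic object with a Lipschitz bound is nearly linear on most small boxes. It can therefore be dilated, by filling each enlarged box with many independent samples of the original one.

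Some of our tools also have earlier sources. The use of positive chains in a cube, and the chains $\st a^\pm_q$ of Section \ref{s:def}, come from higher category theory \cite{KV,Ste,LW}. Separation is a familiar property of zonotopal tilings \cite{GaP,DKK}. We include proofs of these facts in the forms we need. The results on total positivity are classical \cite{GK,Pin}.

\subsection{A brief outline of the paper}

Both theorems follow from three propositions. The first says that little entropy is lost when the $n$ directions are gathered into $K$ groups of parallel ones.

\begin{proposition}\label{p:bundle}
Let $n\ge K\ge d$. Let $a\in\Z^K$ have sum $n$ and entries equal to $\lfloor n/K\rfloor$ or $\lceil n/K\rceil$. Then
\[
0\le\log|B(n,d)|-\log|\cT(a)|\le C_d\,n^d\,\frac{\log K}{K}.
\]
\end{proposition}

The other two are stated in the setting of Theorem \ref{t:var}.

\begin{proposition}\label{p:upper}
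Every profile $f$ satisfies $\lim_{\e\downarrow0}\limsup_n n^{-d}\log|\cT_n(f,\e)|\le\Ent(f)$.
\end{proposition}

\begin{proposition}\label{p:lower}
For every profile $f$ and every $\e>0$, $\liminf_n n^{-d}\log|\cT_n(f,\e)|\ge\Ent(f)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:var}]
Propositions \ref{p:upper} and \ref{p:lower} give \eqref{e:local}. This formula shows that $\Ent$ is upper semicontinuous on the compact space of profiles, so its maximum is attained. It also gives the lower bound on $|\cT(a_n)|$.

Let $c_n\in\cT(a_n)$. By Lemma \ref{l:chain}, every subsequential limit of $n^{-1}\Sigma(c_n)$ is a separated subset of $\Bx(\alpha)$ which projects onto $Z(\alpha)$. By Lemma \ref{l:lip} it is the image of a profile. Given $\delta>0$, surround each profile $f$ by an open Hausdorff ball that contains at most $\exp((\Ent(f)+\delta)n^d)$ rescaled tilings for large $n$. Finitely many of these balls cover all profiles, and hence all of $\cT(a_n)$ for large $n$. This gives the upper bound.
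\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $K$ and write $s=s_d(1/K,\dots,1/K)$. By Proposition \ref{p:bundle} and Theorem \ref{t:var}, all limit points of $n^{-d}\log|B(n,d)|$ lie in $[s,s+C_dK^{-1}\log K]$. Since $K$ is arbitrary, there is only one limit point, and \eqref{e:link} holds. The limit is positive by \eqref{e:known}.
\end{proof}

Most of the work is in Proposition \ref{p:lower}. Since $\sigma$ is defined by a limit superior, we know only that patches of slope $E$ are plentiful at certain sizes $L$. As in \cite{BGS}, we fix one such size and repeat it throughout a much larger region where $Df$ is close to $E$. In first passage percolation, neighbouring samples can be separated by corridors of heavy edges. Here the pieces must fit exactly, and we achieve this in three steps.

\noindent(1) A tiling is a chain with nonnegative coefficients and a prescribed boundary. Both properties behave well when consecutive coordinates are replaced by a nondecreasing function of them. Rounding each coordinate down to a coarse grid is one such operation. Two tilings close to the same plane become \emph{equal} after a generic coarse rounding.

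\noindent(2) Rounding destroys entropy, so we may apply it only in a thin shell around a patch. The rounding of a coordinate must then depend on the position in $\R^d$. We make this possible by writing each coordinate as the sum of a \emph{window} of $d$ consecutive auxiliary coordinates. If the window determines the position, then a nondecreasing function of the window can turn the rounding on and off.

\noindent(3) To make every window determine the position, we move a small fraction of each coordinate into its neighbours, repeatedly. On large scales this acts as a totally positive matrix, which gives the required property for all slopes, including degenerate ones. The operation is not injective, but its fibres are small. The same bound on fibres proves Proposition \ref{p:bundle}.

\subsection{Organization}

Section \ref{s:def} describes tilings as chains. Section \ref{s:prelim} introduces the operations on them and proves Proposition \ref{p:upper}. Section \ref{s:dilate} carries out the dilation and proves Proposition \ref{p:lower}. Two ingredients are proved afterwards: the bound on fibres, together with Proposition \ref{p:bundle}, in Section \ref{s:merge}, and the joining of patches in Section \ref{s:graft}. The table lists the recurring notation.

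\begin{center}
\begin{tabular}{lll}
\textbf{Notation}&\textbf{Defined in}&\textbf{Meaning}\\\hline
$\cT(a)$, $\Sigma(c)$, $F_c$&Section \ref{s:model}&Tilings, support, height function\\
$N(E,\eta,L)$, $\sigma(E)$&Definition \ref{d:stable}&Number of patches, local entropy\\
$\st a_q^\pm$, $\beta_a$&Section \ref{s:chains}&Standard chains, boundary of a tiling\\
$\sS$, $A$&Lemma \ref{l:spread}&Spreading map and its linear model\\
$\sW$, $\sR=\sW\sS$&Section \ref{s:spread}&Sum over windows, perturbation of $\R^K$\\
$Q_L(s)$&Section \ref{s:dilate}&Concentric subcubes of $Q_L$\\\hline
\end{tabular}
\end{center}

\section{Formal definitions and notations}\label{s:def}

The letter $C$ denotes constants that depend only on $d$, $K$ and $\alpha$, and may change from line to line. Constants $C_d$ depend only on $d$. A set or a chain \emph{lies over} $U\subset\R^d$ if it projects into $U$. A \emph{half-integer} is an element of $\Z+\frac12$.

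\begin{lemma}\label{l:lip}
If $z\in\R^K$ has at most $d-1$ sign changes, then $|z|\le C|\pi z|$.
\end{lemma}

\begin{proof}
Let $z\ne0$. Some polynomial $g$ of degree at most $d-1$ satisfies $g(i)z_i>0$ whenever $z_i\neq0$. The sum $\sum_ig(i)z_i$ is a linear function of $\pi z$, so $\pi z\ne0$. The vectors in question form a closed cone, and the claim follows by compactness.
\end{proof}

\subsection{Chains}\label{s:chains}

The \emph{type} of a cell is the set of indices of its interval factors. We orient the cell by listing these indices in increasing order. A \emph{$q$-chain} is a finite integer combination of $q$-dimensional cells. We write $c\ge0$, and call $c$ \emph{positive}, if all its coefficients are nonnegative. The support $\Sigma(c)$ is the union of the cells with nonzero coefficient. The notation $c|_U$ extends to chains, and a set of cells is identified with its sum. Products of chains obey
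\[
\partial(x\otimes y)=\partial x\otimes y+(-1)^{\dim x}x\otimes\partial y .
\]

Let $p:\R^K\to\R^d$ be linear. The \emph{$p$-multiplicity} of a $d$-chain $c$ at a generic point $\xi$ is the number of its cells whose image contains $\xi$, counted with coefficients and orientation signs. It is the winding number of $p(\partial c)$ around $\xi$, so it depends only on $\partial c$.

Let $a\in\Z_{\ge0}^K$, $J\subset\{1,\dots,K\}$ and $\omega=\pm1$. Define the face $G_J^\omega$ of $\Bx(a)$ as follows. The coordinates in $J$ are free. For $i\notin J$, we have $x_i=a_i$ if $\omega(-1)^{\#\{j\in J:\,j<i\}}=1$, and $x_i=0$ otherwise. Let $\st a_q^\omega$ be the sum of all $q$-cells in the faces $G_J^\omega$ with $|J|=q$; it is zero for $q<0$. For a concatenation of two vectors the definition gives
\begin{equation}\label{e:product}
\st{a,a'}_q^\omega=\sum_i\st a_i^\omega\otimes\st{a'}_{q-i}^{\nu},\qquad\nu=(-1)^i\omega .
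\end{equation}

\begin{lemma}\label{l:table}
For all $q$ and $\omega$, we have $\partial\st a_q^\omega=\st a_{q-1}^+-\st a_{q-1}^-$.
\end{lemma}

\begin{proof}
This is clear for $K\le1$. Suppose it holds for $X=\st a$ and $Y=\st{a'}$. The part of the boundary of \eqref{e:product} of bidegree $(i,q-1-i)$ is
\[
\omega(X^\omega-X^{-\omega})\otimes Y^{-\nu}+\omega X^\omega\otimes(Y^\nu-Y^{-\nu})
=\omega\big(X^\omega\otimes Y^\nu-X^{-\omega}\otimes Y^{-\nu}\big).
\]
Summing over $i$ proves the claim for $(a,a')$.
\end{proof}

We put $\beta_a=\partial\st a_d^+=\st a_{d-1}^+-\st a_{d-1}^-$.

\subsection{Tilings as positive chains}

\begin{lemma}\label{l:chain}
Let $a$ have at least $d$ positive entries. Then $\cT(a)$ is the set of $d$-chains $c\ge0$ in $\R^K$ with $\partial c=\beta_a$. Each such $c$ has the following properties.
\begin{enumerate}
\item[(i)] The set $\Sigma(c)$ is separated. In particular $F_c$ is $C$-Lipschitz.
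\item[(ii)] Given a $d$-set $I$ and half-integers $y_i\in(0,a_i)$ for $i\in I$, exactly one tile of type $I$ has a centre with these coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in(0,\infty)^K$ define $\pi_\lambda e_i=\lambda_iv_i$. Vandermonde determinants are positive, so $\pi_\lambda$ is injective and preserves orientation on each $d$-cell. For $|J|=d$, the face $G_J^+$ is where the functional $\sum_i\lambda_ix_i\prod_{j\in J}(j-i)$ attains its maximum over the box. These faces therefore give the facets on one side, upper or lower, of the zonotope in $\R^{d+1}$ generated by the vectors $\lambda_ia_i(1,i,\dots,i^d)$. Hence $\pi_\lambda$ maps $\Sigma(\st a_d^+)$ bijectively onto $\pi_\lambda\Bx(a)$. In particular $\st a^+_d$ is a tiling.

If $c$ is any tiling, then $c$ is the fundamental chain of the ball $\Sigma(c)$, and $\partial c$ is the fundamental cycle of the sphere $F_c(\partial Z(a))$. Any $d$ of the $v_i$ are independent, so a point of $\partial Z(a)$ has only one preimage in $\Bx(a)$. Thus $\partial c$ is the same for all tilings, and equals $\beta_a$.

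Conversely, let $c\ge0$ and $\partial c=\beta_a$. Then $c$ has the same multiplicities as $\st a_d^+$ under every linear map to $\R^d$. Coordinate projections give (ii). The maps $\pi_\lambda$ show that all coefficients are $0$ or $1$, and that the images of the cells of $c$ have disjoint interiors and union $\pi_\lambda\Bx(a)$. Letting $\lambda$ tend to a coordinate vector shows that $\Sigma(c)\subset\Bx(a)$.

Suppose that $x,y\in\Sigma(c)$ and that $z=x-y$ alternates strictly in sign on a set $S$ of $d+1$ indices. After a small perturbation, $x$ and $y$ are relative interior points of $d$-cells of $c$. These cells are different, because $z$ has at least $d+1$ nonzero entries. The linear dependence among the $v_i$, $i\in S$, has alternating signs, so the vectors $z_iv_i$, $i\in S$, positively span $\R^d$. Hence $\pi_\lambda z=0$ for some $\lambda\in(0,\infty)^K$, and the images of the two cells overlap. This contradiction proves (i). By Lemma \ref{l:lip}, $\pi$ is injective on $\Sigma(c)$, so $c$ is a tiling.
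\end{proof}

If $a$ has fewer than $d$ positive entries, then $\beta_a=0$, and we set $\cT(a)=\{0\}$. This agrees with the description by chains, since a positive $d$-cycle has $\pi$-multiplicity zero and so vanishes. That description also shows that inserting or deleting zero entries of $a$ does not change $\cT(a)$.

\section{Technical preliminaries}\label{s:prelim}

\subsection{Monotone maps}

A \emph{block} is a map of one of two kinds:
\begin{itemize}
\item a function $\Z^k\to\Z$ that is nondecreasing in each variable, extended multilinearly over unit cubes to a map $\R^k\to\R$;
\item a unit speed parametrization $\R\to\R^2$ of an up-right lattice path, taking $\Z$ into $\Z^2$.
\end{itemize}
A \emph{monotone map} is a composition of products $\phi_1\times\dots\times\phi_r$ of blocks, which act on consecutive groups of coordinates in their natural order.

Blocks are cellular maps. On chains, a block sends a vertex to a vertex, an edge to a possibly empty sum of positively oriented edges, and a cell of higher dimension to zero. A product acts by the tensor product of these chain maps. So a monotone map $\Phi$ acts on chains, and
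\[
\partial\Phi c=\Phi\partial c,\qquad \Sigma(\Phi c)\subset\Phi(\Sigma(c)),\qquad c\ge0\ \Longrightarrow\ \Phi c\ge0 .
\]

Three examples have names. A \emph{reparametrization} is a product of blocks $\R\to\R$. A \emph{merge} replaces two adjacent coordinates by their sum. A \emph{split} applies a block of the second kind to one coordinate. In each case, the \emph{new box} associated with a lattice box is the one spanned by the images of its lowest and highest corners.

\begin{lemma}\label{l:ops}
Fix a lattice box.
\begin{enumerate}
\item[(i)] A reparametrization or a merge sends its tilings to tilings of the new box. A strictly increasing reparametrization does so injectively.
\item[(ii)] For a split $\Phi$ there is a chain $w\ge0$ such that $c\mapsto\Phi c+w$ sends its tilings injectively to tilings of the new box.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that the two boxes are $\Bx(a)$ and $\Bx(a')$. A block $\R\to\R$ and the sum $\R^2\to\R$ send each chain $\st\cdot_q^\omega$ to the corresponding chain of the image interval. By \eqref{e:product}, the maps in (i) send $\beta_a$ to $\beta_{a'}$, and Lemma \ref{l:chain} applies. The injectivity claims in (i) and (ii) hold because distinct cells are sent to nonzero chains having no cell in common.

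It remains to find $w$. Let $X_i^\omega$ and $Y_i^\omega$ be the standard chains of the coordinates before and after the one being split. That side becomes a path $P$ joining opposite corners of a rectangle. Let $P^\pm$ be the chains $\st\cdot_1^\pm$ of this rectangle; they are its two boundary paths. The path $P$ cuts the rectangle into positive $2$-chains $R^+$ and $R^-$ with $\partial R^\nu=\nu(P^\nu-P)$. With $\nu=(-1)^i\omega$, formula \eqref{e:product} gives
\begin{equation}\label{e:gap}
\beta_{a'}-\Phi\beta_a=\sum_{\omega,i}\omega X_i^\omega\otimes(P^\nu-P)\otimes Y_{d-2-i}^{-\nu}
+\sum_{\omega,i}\omega X_i^\omega\otimes(R^++R^-)\otimes Y_{d-3-i}^{\nu}.
\end{equation}
Define
\[
w=\sum_{\omega,i}X_i^\omega\otimes R^\nu\otimes Y_{d-2-i}^{-\nu}\ \ge0 .
\]
The boundaries of the middle factors contribute the first sum in \eqref{e:gap} to $\partial w$. By Lemma \ref{l:table}, the boundaries of the outer factors contribute, in degree $(i,2,d-3-i)$, the sum over $\omega$ of
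\begin{multline*}
\omega(X^\omega-X^{-\omega})\otimes R^{-\nu}\otimes Y^\nu+\omega X^\omega\otimes R^\nu\otimes(Y^\nu-Y^{-\nu})\\
=\omega X^\omega\otimes(R^++R^-)\otimes Y^\nu-\omega\big[X^{-\omega}\otimes R^{-\nu}\otimes Y^\nu+X^\omega\otimes R^\nu\otimes Y^{-\nu}\big].
\end{multline*}
The square bracket is unchanged when $\omega$ changes sign, so its contributions cancel. Hence $\partial w$ equals \eqref{e:gap}, and $\partial(\Phi c+w)=\beta_{a'}$.
\end{proof}

Merging loses information. The next result bounds the loss, and is proved in Section \ref{s:merge}. Its constant does not depend on $K$.

\begin{proposition}\label{p:merge}
Suppose $\sum_ia_i\le n$ and $a_ja_{j+1}\le\theta n^2$, where $0<\theta\le\frac12$. Then the merge of the coordinates $j$ and $j+1$ has fibres of size at most $\exp(C_d\,\theta\log(1/\theta)\,n^d)$ on $\cT(a)$.
\end{proposition}

\subsection{Spreading the coordinates}\label{s:spread}

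Divide the coordinates of $\R^{dK}$ into $K$ consecutive \emph{windows} of length $d$. Let $\sW:\R^{dK}\to\R^K$ sum each window. From now on $t$ is the reciprocal of a large integer, and constants $C_t$ may also depend on $t$.

We use two theorems from \cite{GK}; see also \cite[Chapters 3 and 5]{Pin}.
\begin{itemize}
\item Let an invertible $k\times k$ matrix have nonnegative minors, and positive entries immediately above and below the diagonal. Then its $(k-1)$st power is \emph{totally positive}, that is, all its minors are positive.
\item Let $P$ be totally positive and $z\neq0$. Then $Pz$ has no more sign changes than $z$, whatever signs are assigned to the zero entries of $Pz$.
\end{itemize}

\begin{lemma}\label{l:spread}
There are a monotone map $\sS:\R^K\to\R^{dK}$ fixing $0$, a linear map $A$, and a finite index subgroup $\Gamma_t\subset\Z^K$ with the following properties, where $\sR=\sW\sS$.
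\begin{enumerate}
\item[(i)] We have $\|A\|\le C$, $\|\sW A-I\|\le Ct$ and $|\sS x-Ax|\le C$. For $z\in\Gamma_t$, we have $\sS(x+z)=\sS x+Az$.
\item[(ii)] If $z$ has at most $d-1$ sign changes, then each window of $Az$ has norm at least $|z|/C_t$.
\item[(iii)] Fix a lattice box with lowest and highest corners $x,y$, whose sides sum to at most $n$, where $n\ge1/t$. There is $w\ge0$ such that $c\mapsto\sR c+w$ sends its tilings to tilings of the box with corners $\sR x,\sR y$. The fibres of this map have size at most $\exp(Ct\log(1/t)n^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{transfer} from coordinate $j$ to $j+1$ as follows. Split coordinate $j$ along the path through the points $(k-\lfloor tk\rfloor,\lfloor tk\rfloor)$, $k\in\Z$, and merge the second new coordinate with the next one. This map is within distance $2$ of the linear map
\[
(x_j,x_{j+1})\mapsto((1-t)x_j,\;tx_j+x_{j+1}).
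\]
Define the transfer from $j+1$ to $j$ symmetrically. A \emph{round} performs each of the $2(dK-1)$ transfers in $\R^{dK}$ once, in a fixed order.

Let $\iota:\R^K\to\R^{dK}$ insert $d-1$ zeros after each coordinate. Let $\sS$ be $\iota$ followed by $dK-1$ rounds. Let $A=P\iota$, where $P$ is the product of the corresponding linear maps. The number $r$ of transfers does not depend on $t$, so (i) holds with $\Gamma_t=t^{-r}\Z^K$.

The matrix of a round is a product of nonnegative bidiagonal matrices with positive diagonals, and its entries next to the diagonal are positive. By the first theorem above, $P$ is totally positive. A vector in $\R^{dK}$ with $d$ consecutive zeros can be given $d$ sign changes by assigning signs to its zeros. So, by the second theorem, no window of $Az$ vanishes when $z\ne0$ has at most $d-1$ sign changes. Compactness gives (ii).

Finally, $\sR$ consists of $\iota$ and a bounded number of splits and merges. Applying Lemma \ref{l:ops} at each step produces the map in (iii). The sum of the sides never changes, and each transfer moves a length of at most $tn+1\le2tn$. Hence in every merge, including those making up $\sW$, one of the two sides has length at most $Ctn$. Proposition \ref{p:merge} bounds the fibres.
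\end{proof}

\subsection{Counting and discretization}

\begin{lemma}\label{l:crude}
Let $Q\subset\R^d$ be a cube of side $L\ge1$, and let $R\ge1$. As $c$ ranges over all tilings of lattice boxes in $\R^K$, at most $R^Ke^{CL^d}$ different sets $c|_Q$ contained in $[-R,R]^K$ occur.
\end{lemma}

\begin{proof}
Extend $F_c$ to a $C$-Lipschitz map on $\R^d$. Record its values, rounded to $\Z^K$, on a grid of mesh one in $Q$. If $c|_Q$ is nonempty, there are at most $C(R+L)^K$ possibilities for the first value. There are at most $C$ for each further value, given a neighbouring one. Every tile of $c|_Q$ is within distance $C$ of a recorded value.
\end{proof}

\begin{lemma}\label{l:host}
For every profile $f$ and every large real $m$, there is $c\in\cT(\lfloor m\alpha\rfloor)$ such that $\Sigma(c)$ is within Hausdorff distance $C$ of $mf(Z(\alpha))$.
\end{lemma}

\begin{proof}
Put $a=\lfloor m\alpha\rfloor$ and $\Sigma=mf(Z(\alpha))$. Since $f$ is Lipschitz, each projection of $\Sigma$ to $d+1$ coordinates is a null set. We may therefore choose $o\in(0,1)^K$ such that no point of $\Sigma$ has $d+1$ coordinates $x_i\in o_i+\Z$. Let $\phi_i:[0,m\alpha_i]\to[0,a_i]$ increase continuously from $k$ to $k+1$ on a short interval around $o_i+k$, for $0\le k<a_i$, and be locally constant elsewhere. Put $\phi=\prod_i\phi_i$. By compactness, if the intervals are short enough, $\phi(\Sigma)$ lies in the union of the $d$-cells. This set is separated, and $\phi$ moves points by at most $C$.

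The map $\phi$ sends faces of $\Bx(m\alpha)$ to the corresponding faces of $\Bx(a)$. Hence $\xi\mapsto\pi\phi(mf(\xi))$ sends each face of $Z(\alpha)$ into the corresponding face of $Z(a)$. Such a map has degree one and is onto. By Lemma \ref{l:lip}, $\pi$ is a homeomorphism from $\phi(\Sigma)$ to $Z(a)$. It follows that the intersection of $\phi(\Sigma)$ with the relative interior of a $d$-cell is both open and closed in that interior. Cells of lower dimension project to a null set, so $\phi(\Sigma)$ is a union of $d$-cells. These cells form the required tiling.
\end{proof}

We shall use without comment that two $C$-Lipschitz sections of $\pi$ whose images are within Hausdorff distance $r$ differ by at most $Cr$ on their common domain.

\begin{proof}[Proof of Proposition \ref{p:upper}]
Partition $\R^d$ into translates of $Q_r$, and let $D_r(\xi)$ be the one containing $\xi$. Put
\[
h_r(\xi)=\lim_{\e\downarrow0}\limsup_{n\to\infty}\,(rn)^{-d}\log^+\#\{c|_{nD_r(\xi)}:c\in\cT_n(f,\e)\}.
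\]
A tiling is determined by its restrictions, so the quantity to be bounded is at most $\int h_r$. By Lemma \ref{l:crude}, $h_r\le C$. Also, $h_r$ vanishes outside the $Cr$-neighbourhood of $Z(\alpha)$.

Let $f$ be differentiable at an interior point $\xi$, and fix $\eta>0$. Take $r$ small, then $\e$ small, then $n$ large. Write $D_r(\xi)=\xi_0+Q_r$. Choose $z\in\Z^K$ within distance $C$ of $nf(\xi_0)$ such that $nD_r(\xi)-\pi z\subset Q_L$, where $L=rn+O(1)$. For every $c\in\cT_n(f,\e)$, the translate of $c$ by $-z$ is $(Df(\xi),\eta,L)$-stable, and its patch determines $c|_{nD_r(\xi)}$. Since $\eta$ was arbitrary, $\limsup_{r\to0}h_r(\xi)\le\sigma(Df(\xi))$. Rademacher's theorem and the reverse Fatou lemma finish the proof.
\end{proof}

\section{Constructing tilings at a higher scale}\label{s:dilate}

In this section we prove Proposition \ref{p:lower}. Let $\rho$ be the reciprocal of an integer that is at least $20$, and put
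\[
Q_L(s)=[s\rho L,(1-s\rho)L)^d .
\]
The following result is proved in Section \ref{s:graft}. It says that after the perturbation $\sR$, any stable tiling has nearly as many local modifications as there are patches of its slope.

\begin{proposition}\label{p:graft}
Given $\rho$, for every sufficiently small $t$ there are $\eta>0$ and $L_0$ with the following property. Let $E\in\cG$ and $L\ge L_0$, and let $c$ be an $(E,\eta,L)$-stable tiling. Then there are at least $e^{-C\rho L^d}N(E,\eta,L)$ different $d$-cycles $\Delta$ lying over $Q_L(1)$ such that $\sR c+\Delta\ge0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix $\rho$. Take $t\le\rho$ small in terms of $\rho$ and $\e$, and let $\eta,L_0$ be given by Proposition \ref{p:graft}.

\noindent\textbf{Step 1: slopes and scales.}
Almost every point is a Lebesgue point of both $Df$ and $\sigma(Df)$. Apply the Vitali covering theorem to small cubes centred at such points. We obtain disjoint closed cubes $D_1,\dots,D_k$ in the interior of $Z(\alpha)$, and slopes $E_1,\dots,E_k$, such that
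\begin{equation}\label{e:vitali}
\sum_i\sigma(E_i)|D_i|\ge\Ent(f)-C\rho ,
\end{equation}
and such that $\|Df-E_i\|\le\eta/(2\sqrt d)$ on all but a fraction $\rho$ of $D_i$. By the definition of $\sigma$, there are arbitrarily large $L_i$ with
\begin{equation}\label{e:rich}
\log^+N(E_i,\eta,L_i)\ge(\sigma(E_i)-\rho)L_i^d .
\end{equation}
Choose such $L_i\ge L_0$, large in terms of $\rho,t,\eta$. They stay fixed as $n\to\infty$.

\noindent\textbf{Step 2: a tiling with many stable cubes.}
Put $m=(1-C_0t)n$ and $a=\lfloor m\alpha\rfloor$. By Lemma \ref{l:spread}(i), we can choose $C_0$, depending only on $d,K,\alpha$, so that $\sR a\le a_n$ coordinatewise for large $n$. Let $c\in\cT(a)$ be given by Lemma \ref{l:host}.

Consider the cubes $\xi_0+Q_{L_i}$ contained in $mD_i$, with $\xi_0\in L_i\Z^d$. For each of them choose $z\in\Gamma_t$ within distance $C_t$ of $F_c(\xi_0)$. Call the cube \emph{good} if the translate of $c$ by $-z$ is $(E_i,\eta,L_i)$-stable. On $Q_{L_i}$, the height function of this translate is within $C_t$ of
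\[
\xi\mapsto mf\Big(\frac{\xi_0+\xi}m\Big)-mf\Big(\frac{\xi_0}m\Big).
\]
Suppose $f$ is differentiable at an interior point $\zeta$ of $D_i$, with $\|Df(\zeta)-E_i\|\le\eta/(2\sqrt d)$. For the cube containing $m\zeta$, the displayed map converges uniformly to $Df(\zeta)$ as $n\to\infty$. As $L_i$ is large, this cube is eventually good. By Fatou's lemma, for large $n$ the number of good cubes in $mD_i$ is at least
\begin{equation}\label{e:good}
(1-2\rho)\,m^d|D_i|/L_i^d .
\end{equation}

\noindent\textbf{Step 3: independent modifications.}
Apply Proposition \ref{p:graft} to each good cube and translate back, using Lemma \ref{l:spread}(i). This gives cycles $\Delta$ with $\sR c+\Delta\ge0$ that lie over the cube $\pi\sW Az+Q_{L_i}(1)$. By \eqref{e:rich}, and because $\Delta=0$ is always allowed, there are at least $\exp((\sigma(E_i)-C\rho)^+L_i^d)$ of them.

For two good cubes, with data $\xi_0,z$ and $\xi_0',z'$, we have
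\[
|\pi\sW A(z-z')-(\xi_0-\xi_0')|\le Ct|\xi_0-\xi_0'|+C_t .
\]
If they lie in the same $mD_i$, then $\|\xi_0-\xi_0'\|_\infty\ge L_i$. Otherwise their distance is of order $n$. In both cases the corresponding cubes $\pi\sW Az+Q_{L_i}(1)$ are at positive distance from each other. So we may choose one cycle for each good cube independently, and no cell is affected twice. With $w$ as in Lemma \ref{l:spread}(iii), the chain
\[
c^*=\sR c+w+\sum\Delta
\]
is positive and has the same boundary as the tiling $\sR c+w$. By Lemma \ref{l:chain}, $c^*\in\cT(\sR a)$. Different choices give different tilings.

\noindent\textbf{Step 4: shape and side lengths.}
The map $\sR$ moves the points of $\Bx(a)$ by at most $Ctn$. Hence $\sR c$ is supported within $Ctn$ of $\Sigma(c)$, and it has $\pi$-multiplicity one on the part of $Z(a)$ farther than $Ctn$ from the boundary. Height functions are $C$-Lipschitz, so $\Sigma(\sR c+w)$ is within Hausdorff distance $Ctn$ of $\Sigma(c)$. The cycles $\Delta$ change the height function only over mutually distant cubes of bounded size, and hence by at most $C\max_iL_i$.

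Since $\sR a\le a_n$, there is a strictly increasing reparametrization from $\Bx(\sR a)$ onto $\Bx(a_n)$. It moves points by at most $Ctn$. If $t$ is small enough, Lemma \ref{l:ops}(i) shows that it sends the tilings $c^*$ injectively into $\cT_n(f,\e)$. By \eqref{e:good} and \eqref{e:vitali},
\[
\liminf_{n\to\infty}\frac{\log|\cT_n(f,\e)|}{n^d}
\ge(1-C_0t)^d(1-2\rho)\sum_i|D_i|(\sigma(E_i)-C\rho)^+\ge\Ent(f)-C\rho .
\]
Let $\rho\to0$.
\end{proof}

It remains to prove Propositions \ref{p:merge}, \ref{p:bundle} and \ref{p:graft}.

\section{The cost of merging}\label{s:merge}

We show that a tiling can be recovered from its merged image, once we are told where the collapsed tiles went.

\begin{proof}[Proof of Proposition \ref{p:merge}]
If $a$ has at most $d$ positive entries, then $|\cT(a)|=1$. We may therefore assume that the merged vector $\bar a$ has at least $d$ positive entries. Write $\sM$ for the merge, and let $c\in\cT(a)$ and $\bar c=\sM c$. Call a tile of $c$ \emph{lost} if its type contains both $j$ and $j+1$. The other tiles are mapped bijectively to the tiles of $\bar c$, with centres going to centres. By Lemma \ref{l:chain}(ii), the number $k$ of lost tiles is determined by $a$, and
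\[
k\le a_ja_{j+1}n^{d-2}\le\theta n^d .
\]

Adding two adjacent entries of a vector creates no new sign changes. So $\sM(\Sigma(c))$ is a separated subset of $\Bx(\bar a)$. It contains $\Sigma(\bar c)$, which already projects onto $Z(\bar a)$, so the two sets are equal by Lemma \ref{l:lip}. The images of the centres of the lost tiles thus form a multiset of $k$ points of $\Sigma(\bar c)\cap\frac12\Z^{K-1}$. This set has at most $V=3^dn^d$ points. Given $\bar c$, the number of possible multisets is at most
\[
\binom{V+k}{k}\le\exp\big(C_d\,\theta\log(1/\theta)\,n^d\big).
\]
It suffices to show that $\bar c$ and this multiset determine $c$.

Let $J$ be a set of $d-2$ indices other than $j,j+1$, and let $i\notin J\cup\{j,j+1\}$. Exactly one alternating sign pattern on $J\cup\{i,j,j+1\}$ has the signs $(+,-)$ at $(j,j+1)$. Let $\omega(J,i)$ be its sign at $i$. Let $y$ be the centre of a lost tile of type $J\cup\{j,j+1\}$, and let $x\in\Sigma(c)$ agree with $y$ on $J$. Then
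\begin{equation}\label{e:sign}
\begin{aligned}
x_j\ge y_j,\ x_{j+1}\le y_{j+1}\quad&\Longrightarrow\quad\omega(J,i)(x_i-y_i)\le0,\\
x_j\le y_j,\ x_{j+1}\ge y_{j+1}\quad&\Longrightarrow\quad\omega(J,i)(x_i-y_i)\ge0 .
\end{aligned}
\end{equation}
Otherwise a small displacement of $y$ within its tile would make $x-y$ alternate strictly on $d+1$ indices, contrary to Lemma \ref{l:chain}(i).

We first recover the lost tiles. The point $\sM y$ reveals $J$, which is its set of non-integer coordinates. It also reveals the restriction $y_J$ and the sum $y_j+y_{j+1}$. Consider the lost tiles that share these data. By Lemma \ref{l:chain}(ii), there is exactly one for each possible value of $y_j$. By \eqref{e:sign}, each of the remaining quantities $\omega(J,i)y_i$ is a nonincreasing function of $y_j$. We know the multiset of its values, so we recover the function by sorting. This determines all lost tiles.

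Now let $c\ne c'$ have the same image and the same lost tiles. Some tile of $\bar c$ then comes from tiles of $c$ and $c'$ with different centres $x$ and $x'$. These points agree outside $\{j,j+1\}$, and we may assume that $x_j>x_j'$ and $x_{j+1}<x'_{j+1}$. At least $d-1$ of their common coordinates are half-integers. Choose $d-1$ such indices and write them as $J\cup\{i\}$. Since $x,x'\in\frac12\Z^K$, there are half-integers $y_j\in[x_j',x_j]$ and $y_{j+1}\in[x_{j+1},x'_{j+1}]$. Let $y$ be the centre of the common lost tile that has these two coordinates and satisfies $y_J=x_J$. Apply the first line of \eqref{e:sign} to $x$ in $c$, and the second to $x'$ in $c'$. As $x_i=x_i'$, we get $x_i=y_i$. But $x_i$ is a half-integer and $y_i$ is an integer, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bundle}]
Starting from $a$, replace each entry $s$ by the two entries $\lfloor s/2\rfloor,\lceil s/2\rceil$. Repeat until all entries are $0$ or $1$. The final vector has $|B(n,d)|$ tilings. By Lemma \ref{l:ops}(ii), the number of tilings never decreases, which proves the first inequality.

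Before each stage there are $k=2^iK$ entries for some $i\ge0$. Each is at most $\lceil n/k\rceil$. If the process has not stopped, then $k<n$, so each entry is at most $2n/k$. The stage is undone by $k$ merges, and Proposition \ref{p:merge} applies to each of them with $\theta=k^{-2}$. So the stage increases the logarithm of the number of tilings by at most $C_dn^dk^{-1}\log k$. Summing over $i$ proves the second inequality.
\end{proof}

\section{Joining stable patches}\label{s:graft}

This section proves Proposition \ref{p:graft}. Given $\rho$, we choose $t$, then an auxiliary parameter $\mu$, and then $\eta$, each sufficiently small in terms of the earlier ones. Finally we take $L$ large. All choices are uniform in $E\in\cG$. Write $Q(s)=Q_L(s)$.

We shall twice use the following observation about a $d$-chain $u$ in $\R^K$:
\begin{equation}\label{e:cut}
\text{if $\pi\Sigma(\partial u)$ misses $Q(s)$ and $u|_{Q(s)\setminus Q(s+1)}=0$, then $u|_{Q(s+1)}$ is a cycle.}
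\end{equation}
Indeed, take a $(d-1)$-face of a cell of $u|_{Q(s+1)}$. Every $d$-cell containing this face has its centre over $Q(s)$, so the face has the same coefficient in $\partial(u|_{Q(s+1)})$ as in $\partial u$.

\subsection{Inserting one patch}

\begin{lemma}\label{l:splice}
Let $c$ and $c'$ be $(E,\eta,L)$-stable tilings. There is a $d$-cycle $\Delta$ lying over $Q(1)$ such that $\sR c+\Delta\ge0$ and $(\sR c+\Delta)|_{Q(8)}=(\sR c')|_{Q(8)}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: locating the spread chains.}
We project $\R^{dK}$ to $\R^d$ by $p=\pi\sW$. By Lemma \ref{l:spread}(i), $\|pAE-I\|\le Ct$. So $\ell=AE(pAE)^{-1}$ is well defined, with $p\ell=I$ and $\|\ell\|\le C$. Let $\ell_j:\R^d\to\R^d$ be its $j$th window. By Lemma \ref{l:spread}(ii),
\begin{equation}\label{e:window}
\|\ell_j^{-1}\|\le C_t\qquad(1\le j\le K).
\end{equation}

Let $b$ be the part of the positive chain $\sS c$ formed by the cells that lie over $Q(1)$. We claim that
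\begin{enumerate}
\item[(a)] $|x-\ell px|\le C\eta L$ for all $x\in\Sigma(b)$;
\item[(b)] $\partial b$ lies over the $C$-neighbourhood of the boundary of $Q(1)$;
\item[(c)] $\sW b$ has $\pi$-multiplicity one on $Q(2)$.
\end{enumerate}
Consider $g=\pi\sR F_c$ on the domain of $F_c$. Since $|F_c(\xi)|\le C(|\xi|+L)$, we have
\[
|g(\xi)-\xi|\le Ct(|\xi|+L)+C .
\]
If $\xi$ is not interior to $Q_L$, its distance from $Q(1)$ is at least $\rho(|\xi|+L)/C$. For such $\xi$, the segment from $\xi$ to $g(\xi)$ therefore misses $Q(1)$. This applies on the boundary of the domain of $F_c$. Hence $\partial\sS c=\sS\partial c$ has no point over $Q(1)$, and $g$ has degree one over $Q(1)$. These facts give (b) and (c). Also, each $x\in\Sigma(b)$ equals $\sS F_c(\xi)$ for some $\xi\in Q_L$, so it is within $C\eta L$ of $AE\xi$. The map $I-\ell p$ vanishes on the image of $AE$, which gives (a).

Define $b'$ from $c'$ in the same way. It also satisfies (a), (b) and (c).

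\noindent\textbf{Step 2: rounding makes the two chains equal.}
By (a), both $\sW b$ and $\sW b'$ are supported in a tube
\[
U=\{x\in\R^K:\ \pi x\in Q_L,\ |x-\sW\ell\pi x|\le C\eta L\}.
\]
Put $H=\lfloor\mu L\rfloor$. For $o\in\{0,\dots,H-1\}^K$ define blocks
\[
\psi_j(s)=o_j+H\Big\lfloor\frac{s-o_j}H\Big\rfloor\qquad(s\in\Z),
\]
and let $\Psi=\psi_1\times\dots\times\psi_K$. The extension of $\psi_j$ to $\R$ takes non-integer values only within distance $1$ of $o_j+H\Z$.

Choose $o$ uniformly at random. The tube is covered by $C\eta^{-d}$ sets of diameter $C\eta L$. Each of these contains a point with $d+1$ coordinates that close to the respective sets $o_j+H\Z$ with probability at most $C(\eta/\mu)^{d+1}$. The sum of these probabilities is at most $C\eta\mu^{-d-1}<1$. So we can fix $o$ such that $\Psi(U)$ lies in the union $\mathcal X$ of the $d$-cells of $\R^K$. We claim that then
\begin{equation}\label{e:equal}
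(\Psi\sW b)|_{Q(4)}=(\Psi\sW b')|_{Q(4)} .
\end{equation}

Let $U'=\{x\in U:\pi x\notin Q(2)\}$. The tube is a product of $Q_L$ with a ball. Hence $H_d(U,U')\cong\Z$, and the isomorphism is given by the $\pi$-multiplicity on $Q(2)$. By (b) and (c), $\sW b$ and $\sW b'$ are relative cycles in the same class. Let $\tau$ be a $d$-cell with centre over $Q(4)$, and let $\tau^\circ$ be its relative interior. The map $\Psi$ moves points by at most $CH$, so it sends the pair $(U,U')$ into $(\mathcal X,\mathcal X\setminus\tau^\circ)$. The image of the class of $\sW b$ in $H_d(\mathcal X,\mathcal X\setminus\tau^\circ)\cong\Z$ is the coefficient of $\tau$ in $\Psi\sW b$. The same holds for $b'$, and \eqref{e:equal} follows.

\noindent\textbf{Step 3: rounding only in a shell.}
Choose $\chi:\R^d\to[0,1]$ with Lipschitz constant $1/(\rho L)$ that equals $1$ on $Q(3)\setminus Q(6)$ and vanishes outside $Q(2)\setminus Q(7)$. For $y\in\Z^d$ put $s(y)=y_1+\dots+y_d$, and define
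\[
\phi_j(y)=\max\Big\{\psi_j(s(y)),\ \big\lceil s(y)-H\chi(\ell_j^{-1}y)\big\rceil\Big\}.
\]
By \eqref{e:window}, increasing one coordinate of $y$ by $1$ increases $s(y)-H\chi(\ell_j^{-1}y)$ by at least $1-C_t\mu/\rho\ge0$. So $\phi_j$ is nondecreasing in each variable, and
\[
\Phi=\phi_1\times\dots\times\phi_K:\R^{dK}\to\R^K
\]
is a monotone map. We always have $s-H<\psi_j(s)\le s$. Hence $|\phi_j(y)-s(y)|\le H$, and
\[
\phi_j(y)=\begin{cases}s(y)&\text{if }\chi(\ell_j^{-1}y)=0,\\ \psi_j(s(y))&\text{if }\chi(\ell_j^{-1}y)=1.\end{cases}
\]

Let $x$ be a vertex of a cell of $b$ or $b'$, and let $y$ be its $j$th window. By (a) and \eqref{e:window},
\[
|\ell_j^{-1}y-px|\le C_t\eta L<\rho L/10 .
\]
Also $|\pi\Phi x-px|\le CH<\rho L/10$ for every $x\in\R^{dK}$. The action of $\Phi$ on a cell is determined by its values at the vertices. So $\Phi$ acts as $\sW$ on the cells of $b$ whose projections are not within $\rho L/5$ of $Q(2)\setminus Q(7)$. It acts as $\Psi\sW$ on those whose projections are within $\rho L/5$ of $Q(4)\setminus Q(5)$. Together with (b), this shows that
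\begin{enumerate}
\item[(d)] $\Phi b$ lies over $Q(1)$, and $\partial\Phi b=\partial\sW b$;
\item[(e)] $\Phi b$ and $\Psi\sW b$ have the same restriction to $Q(4)\setminus Q(5)$;
\item[(f)] $\Phi b$ and $\sR c$ have the same restriction to $Q(8)$.
\end{enumerate}
The same statements hold for $b'$ and $c'$.

\noindent\textbf{Step 4: the exchange.}
Put $u=\Phi b'-\Phi b$. By (b) and (d), $\partial u$ has no point over $Q(4)$. By (e) and \eqref{e:equal}, $u|_{Q(4)\setminus Q(5)}=0$. So $u|_{Q(5)}$ is a cycle by \eqref{e:cut}. By (d),
\[
\Delta=(\Phi b-\sW b)+u|_{Q(5)}
\]
is a cycle lying over $Q(1)$. Moreover,
\[
\sR c+\Delta=\sW(\sS c-b)+(\Phi b)|_{\R^d\setminus Q(5)}+(\Phi b')|_{Q(5)} .
\]
All three terms on the right are positive. Only the last has cells with centres over $Q(8)$, and there it agrees with $\sR c'$ by (f).
\end{proof}

\subsection{Counting the insertions}

\begin{proof}[Proof of Proposition \ref{p:graft}]
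By Lemma \ref{l:splice}, it suffices to show that $(\sR c')|_{Q(8)}$ takes at least $e^{-C\rho L^d}N(E,\eta,L)$ values as $c'$ ranges over the stable tilings.

The set $Q_L\setminus Q(9)$ is a union of at most $C\rho^{1-d}$ cubes of side $\rho L$. By Lemma \ref{l:crude}, the patches have at most $e^{C\rho L^d}$ different restrictions to it. So there is a family $\mathcal P$ of at least $e^{-C\rho L^d}N(E,\eta,L)$ patches that agree outside $Q(9)$.

Fix $P_0\in\mathcal P$ and a stable tiling $c_0$ with this patch. We may assume that the box of $c_0$ has sides at most $CL$. To arrange this, apply the reparametrization that truncates every coordinate to $[-R,R]$, for an integer $R$ which is a large constant multiple of $L$. It fixes every tile whose projection meets $Q_L$. By Lemma \ref{l:ops}(i), the result is a stable tiling with the same patch.

For $P\in\mathcal P$, the chain $P-P_0$ is a cycle by \eqref{e:cut} with $s=8$. Hence
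\[
c_P=c_0-P_0+P
\]
is positive and has the same boundary as $c_0$. By Lemma \ref{l:chain}, it is a tiling of the same box. It is stable, because each of its tiles belongs to a stable tiling.

By Lemma \ref{l:spread}(iii), the map $P\mapsto\sR c_P$ has fibres of size at most $\exp(Ct\log(1/t)L^d)\le e^{\rho L^d}$. The tilings $c_P$ differ only in tiles with centres over $Q(9)$, and $\sR$ moves these tiles by at most $CtL+C$. So the chains $\sR c_P$ differ only in their restrictions to $Q(8)$. These restrictions therefore take at least $e^{-\rho L^d}|\mathcal P|$ values, as required.
\end{proof}

\end{document}
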